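\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{The Limits of Scalability in\\ Multi-Stage Wireless Distributed Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In wireless distributed computing, $K$ users each store a fraction $\mu$ of a dataset and exchange intermediate results through an access point. If the application has one shuffle, coding reduces the communication by a factor $\rho=\mu K$, and the required bandwidth does not grow with $K$. The optimal communication for applications with several stages has remained open. We determine it when the tasks are arbitrary functions used as black boxes. For a pipeline of $D$ equal shuffles and $\mu$ bounded away from $1$, the optimal coding gain is $\Theta(\max\{\rho^{1/D},\ln\rho/\ln\ln\rho\})$, and for deep pipelines it is $(1+o(1))\ln\rho/\ln\ln\rho$. Thus scalability is lost with the second shuffle, while an unbounded gain survives at every depth. We also characterize the optimal load of every acyclic network of shuffles within a constant factor, and the amortized uplink--downlink region of every task graph exactly. The lower bounds allow interaction, nonlinear coding across stages, and adaptive evaluation of tasks on coded arguments. Finally, we prove that two shuffles rule out scalability even without the black-box assumption.
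\end{abstract}

\section{Introduction}\label{sec:intro}
A group of wireless devices can run an application whose dataset is too large for any one of them, provided that they exchange intermediate results. The spectrum available for this exchange stays the same when devices are added. Li, Yu, Maddah-Ali and Avestimehr~\cite{LYMA} showed that coding can remove this bottleneck. Suppose that each of $K$ users stores a fraction $\mu$ of the dataset and needs $B$ bits of intermediate results. If every Map task is repeated at $\rho=\mu K$ users, then $(\frac1\mu-1)B$ bits on each of the uplink and the downlink serve all the users, however many they are.

That result concerns one round of MapReduce~\cite{DG}, with a single shuffle. Iterative algorithms, multi-way joins and general dataflow programs shuffle their data many times, and the output of one stage is the input of the next. The coding gain in a shuffle comes from repeating the stage before it. The first stage can be repeated without communication, but repeating a later stage means delivering its inputs to more users. Optimal schemes for such applications were left as an open problem in~\cite{LYMA}, and the same direction is raised for wired clusters in~\cite{LMYA}.

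\begin{tcolorbox}
Does wireless distributed computing remain scalable when the application has several stages? If it does not, how much can coding still save?
\end{tcolorbox}

We answer both questions with a scheme and matching lower bounds. The scheme rests on three observations.
\begin{enumerate}
\item \emph{A shuffle spends redundancy.} Moving data from a stage executed $r$ times to a stage executed $s$ times costs on the order of $\min\{1,s/r\}$ transmitted bits per bit of data.
\item \emph{Tapering.} The initial redundancy $\rho$ is best spent evenly, so the number of repetitions should fall geometrically from stage to stage.
\item \emph{Refreshing.} One shuffle at full cost restores the redundancy to $\rho$. A deep computation should alternate long tapers with single refreshes.
\end{enumerate}

\subsection{Motivating Example}
Consider two shuffles of equal size, with $\rho=100$ and $K$ very large. The first stage is executed $100$ times, and each output is computed by the one user who wants it. We must choose how often to execute the middle stage. With the code of Section~\ref{sec:scheme}, a shuffle from $r$ repetitions to $s$ repetitions costs about $s/(r+s-1)$ uplink bits per bit of data.

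If the middle stage is executed once, the two shuffles cost $0.01$ and $1$. If it is executed $100$ times, they cost about $0.5$ and $0.01$. If it is executed $10$ times, each costs about $0.1$. The three choices reduce the total communication by factors of about $2$, $4$ and $10$. As $\rho$ grows, the first two gains stay bounded, while the tapered choice gains $\sqrt\rho$. Our main result shows that this order is optimal and gives the answer for every depth.

\begin{tcolorbox}
For a pipeline of $D$ equal shuffles, with $\mu$ bounded away from $1$ and $\rho=\mu K$ large, the optimal coding gain on both links is
\[
\Theta\Big(\max\Big\{\rho^{1/D},\ \frac{\ln\rho}{\ln\ln\rho}\Big\}\Big),
\]
uniformly in $D$. If $D\gg\ln\rho/\ln\ln\rho$, it is $(1+o(1))\ln\rho/\ln\ln\rho$.
\end{tcolorbox}

For fixed $\mu$ and $D$, the optimal communication is therefore $\Theta(K^{1-1/D})B$ bits. It is independent of $K$ only for $D=1$.

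We go beyond pipelines in three ways. First, we find the optimal load of any acyclic network of shuffles within a constant factor, and the exact amortized load region of any task graph (Theorems~\ref{thm:scheme}--\ref{thm:staged}). Second, we identify the applications that have an unbounded coding gain. They are those whose depth can be reduced to $o(\ln\rho)$ by deleting a vanishing fraction of the traffic (Theorem~\ref{thm:depth}). Third, we allow the users to exploit the internal structure of the tasks with unlimited computation. For $\mu\le1/2$, some application with two shuffles still needs $\Omega(\mu^{-1}\log\rho)B$ bits (Theorem~\ref{thm:white}).

\subsection{Prior Works}
Coded multicasting was introduced for caching by Maddah-Ali and Niesen~\cite{MN} and brought to distributed computing by Li, Maddah-Ali, Yu and Avestimehr~\cite{LMYA}. With later rounds in mind, \cite{LMYA} also solved a \emph{cascaded} problem, in which a single shuffle delivers each value to $s$ nodes under a prescribed symmetric assignment. Other assignments for this single shuffle are studied in~\cite{WCJ,JQ,CWLW}. The closest work on several stages is~\cite{LMA16}, which gives achievable loads for layered dataflows. Coding across iterations of a linear map, in a master--worker system, is considered in~\cite{HYCG}. The present paper differs from these works in the following aspects.
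\begin{itemize}
\item We optimize the assignments of all stages jointly, and we prove converses for the application as a whole. To our knowledge, the order of the optimal load was not known even for two shuffles.
\item The converses assume no symmetry and no fixed assignment. The set of users that execute a task may depend on the data.
\end{itemize}

Several of our tools are known. The uplink code for one shuffle is the cascaded code of~\cite{LMYA}, and the saving at the access point is that of~\cite{LYMA}. The induction in Section~\ref{sec:general} adapts the single-shuffle converses of~\cite{LMYA} and of Krishnan, Natarajan and Lalitha~\cite{KNL}, using an inequality for interactive communication of the kind found in~\cite{CN}. Reading a combinatorial strategy off the calls to a random function is a technique from cryptography~\cite{DNW,AS}. Section~\ref{sec:depth} uses Valiant's depth reduction~\cite{Val} and a multi-scale graph in the spirit of~\cite{EGS,Sch}. Section~\ref{sec:white} uses the method of Babai, Nisan and Szegedy~\cite{BNS}.

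\section{System Model}\label{sec:model}
The network is that of~\cite{LYMA}. The users in $[K]=\{1,\dots,K\}$ have orthogonal uplinks to an access point, which holds no data and broadcasts to all of them. The dataset consists of $N$ files, and each user stores at most $\mu N$ of them. We assume that $\rho=\mu K$ is an integer with $1\le\rho<K$. The users' inputs are known to all users.

\medskip\noindent{\bf Distributed Computing Model.}
An application is a finite directed acyclic \emph{task graph} $G$. An edge $e$ carries an intermediate value $v_e$ of $|v_e|=t_eT$ bits, where the $t_e$ are fixed positive integers and $T$ is large. The \emph{total traffic} is $\Sigma=\sum_e|v_e|$, and the \emph{weight} of $e$ is $\omega_e=|v_e|/\Sigma$.
\begin{itemize}
\item Every vertex $i$ with outgoing edges is a \emph{task} and is attached to one file. It applies a function $f_i$, determined by that file and the users' inputs, which maps the values on its incoming edges to the values on its outgoing edges. Only users that store the file can call $f_i$.
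\item Every sink is owned by a user. The owner must output the values on the edges entering the sink, which are the arguments of its Reduce function.
\end{itemize}
In~\cite{LYMA}, $G$ is the complete bipartite graph from $N$ tasks to $K$ sinks.

A \emph{scheme} consists of a placement of the files and a finite sequence of uplink and downlink messages, with prescribed senders and lengths. Each downlink message is a function of the earlier uplink messages. At any time, a user may call the functions available to it on arguments of its choice. Its calls, messages and outputs are arbitrary functions of the downlink messages and the answers that it has received so far.

\begin{definition}[Communication Loads]
The \emph{uplink load} and the \emph{downlink load} of a scheme are the total numbers of bits sent on the two links, divided by $\Sigma$. The \emph{coding gain} on a link is the reciprocal of its load.
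\end{definition}

\begin{definition}[Achievability]
A pair $(L_u,L_d)$ is \emph{achievable} for $G$ if there is a sequence of schemes with $T\to\infty$ such that the loads are at most $L_u+o(1)$ and $L_d+o(1)$, each user makes $2^{o(T)}$ calls, and all outputs are correct with probability $1-o(1)$ when the $f_i$ are independent uniformly random functions.
\end{definition}

\begin{remark}
As in~\cite{LYMA,LMYA}, the tasks are black boxes. Our schemes are correct for \emph{all} functions $f_i$, and they call each function only at its true argument. The weaker requirement in the definition strengthens the converses. It permits speculative calls and calls on coded arguments, and it covers randomized schemes, since their randomness can be fixed. All our statements about $L_u$ also hold for the shared link of~\cite{LMYA}: the access point may forward everything, and in our schemes the uplink messages suffice for decoding. \hfill$\square$
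\end{remark}

\noindent{\bf Staged Applications.}
A \emph{stage graph} $\cH$ is a directed acyclic graph with one sink, the \emph{output stage}, and with positive rational arc weights $\omega_{ab}$ that sum to $1$. For each $N$ it defines a task graph. The output stage consists of $K$ sinks, one per user. Every other stage consists of $N$ tasks, one attached to each file. An arc $(a,b)$ is a \emph{shuffle}: each vertex of stage $a$ sends a value to each vertex of stage $b$, and these values have equal sizes and total weight $\omega_{ab}$. We write $L_u^*(\cH)$ and $L_d^*(\cH)$ for the infima of the achievable loads over all $N$.

The \emph{depth} of a graph is the largest number of arcs on a directed path. The \emph{pipeline} $\mathcal P_D$ is the path with stages $0,1,\dots,D$ and all weights $1/D$. If a sink of $\mathcal P_D$ receives $B$ bits, then $\Sigma=DKB$. So for fixed $D$, scalability in the sense of~\cite{LYMA} means a load of $O(1/K)$.

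\begin{definition}[Assignment]
An \emph{assignment} $\cS$ gives each vertex $i$ of $G$ a nonempty set $S_i\subseteq[K]$. A sink is given its owner alone, and there must be a placement under which every user in $S_i$ stores the file of task $i$, for all tasks $i$. For nonempty $A,A'\subseteq[K]$, let
\[
c_u(A,A')=\frac{|A'\setminus A|}{|A\cup A'|-1},\qquad c_d(A,A')=\frac{|A'\setminus A|}{|A\cup A'|},
\]
with $0/0=0$, so that $c_d\le c_u\le1$. The \emph{costs} of $\cS$ are
\[
C_u(\cS)=\sum_{e=(i,j)}\omega_e\,c_u(S_i,S_j),\qquad C_d(\cS)=\sum_{e=(i,j)}\omega_e\,c_d(S_i,S_j).
\]
\end{definition}

\noindent{\bf Example (Uncoded Scheme).}
Let the users in $S_i$ execute task $i$, and send the value on an edge $(i,j)$ once over each link whenever $S_j\not\subseteq S_i$. In a staged application, a user executes at most a fraction $\mu$ of the tasks of any stage. Both loads therefore lie between $1-\mu$ and $1$.

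\section{The Proposed Tapered Scheme}\label{sec:scheme}
Fix a stage graph $\cH$, and let $N$ be a multiple of $K!$. The scheme has one parameter $r_a\in\{1,\dots,\rho\}$ for each stage, with $r_a=1$ for the output stage.

\medskip\noindent{\bf Dataset Placement and Task Assignment.}
Label each file with an ordering of the users, using all orderings equally often. The first $\rho$ users in the ordering store the file, so each user stores $\mu N$ files. The first $r_a$ of them execute the task of stage $a$ attached to the file. The stages are processed in topological order.

Give a value the \emph{type} $(A,A')$ if it is computed by the users in $A$ and needed by the users in $A'$. Call a collection of values \emph{symmetric} if the total size of each type is unchanged when the users are permuted. In a shuffle $(a,b)$, all types with $|A|=r_a$ and $|A'|=r_b$ occur equally often, so its values form a symmetric collection. The following code delivers any symmetric collection. We take $T$ to be a multiple of a suitable constant, so that all segments below are vectors over a sufficiently large field of characteristic $2$.

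\medskip\noindent{\bf Uplink Communication.}
Values with $A'\subseteq A$ need no transmission. For the others, fix a set $C\subseteq[K]$ of size $m\ge2$ and an integer $1\le s<m$. For each $A\subset C$ of size $s$, concatenate the values of all types $(A,A')$ with $A\cup A'=C$ into a bundle. By symmetry, these $\binom ms$ bundles have the same length.
\begin{enumerate}
\item Split the bundle of $A$ into $s$ equal segments, one for each user in $A$. A user $k\in C$ is then responsible for $\binom{m-1}{s-1}$ segments, and any other user in $C$ lacks exactly $\binom{m-2}{s-1}$ of them.
\item User $k$ sends a packet $P_k$ consisting of $\binom{m-2}{s-1}$ linear combinations of its segments, with a Vandermonde coefficient matrix.
\end{enumerate}
Every other user in $C$ can solve for its missing segments from $P_k$. The number of uplink bits per bit of data is
\[
\frac{m\binom{m-2}{s-1}}{s\binom ms}=\frac{m-s}{m-1}=c_u(A,A').
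\]

\noindent{\bf Downlink Communication.}
The access point picks $k_0\in C$ and broadcasts $P_{k_0}\oplus P_k$ for all $k\in C\setminus\{k_0\}$. Each user in $C$ knows its own packet, and so recovers all $m$ packets. This takes $(m-s)/m=c_d(A,A')$ bits per bit of data. We have shown the following.

\begin{lemma}\label{lem:code}
A symmetric collection can be delivered with $c_u(A,A')$ uplink bits and $c_d(A,A')$ downlink bits for each bit of type $(A,A')$.
\end{lemma}

In the shuffle $(a,b)$, the number $x=|A'\setminus A|$ is at most $r_b$. Hence $c_u=x/(r_a+x-1)\le\min\{1,r_b/r_a\}$, and the scheme achieves
\begin{equation}\label{eq:ach}
L_d\le L_u\le\sum_{(a,b)}\omega_{ab}\min\Big\{1,\frac{r_b}{r_a}\Big\}.
\end{equation}

\noindent{\bf Choice of the Repetitions.}
Let $\Phi(\cH)$ be the minimum of this expression over real parameters:
\begin{equation}\label{eq:phi}
\Phi(\cH)=\min_{r_a\in[1,\rho]}\ \sum_{(a,b)}\omega_{ab}\min\Big\{1,\frac{r_b}{r_a}\Big\}.
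\end{equation}
Setting the parameter of the output stage to $1$ increases no term. Rounding all parameters down at most doubles each term. Thus the load $2\Phi(\cH)$ is achievable.

For pipelines, define $\ell\ge1$ and $g$ by
\[
\ell^{\ell}=\rho,\qquad g=\max\{\rho^{1/D},\ell\}.
\]
Then $\ell=(1+o(1))\ln\rho/\ln\ln\rho$ as $\rho\to\infty$. Moreover, $g=\rho^{1/D}$ if $D\le\ell$, and $g=\ell$ otherwise.

If $D\le\ell$, the single taper $r_t=\rho^{1-t/D}$ gives $\Phi(\mathcal P_D)\le\rho^{-1/D}$. If $D>\ell$, let $p=\lfloor\ell\rfloor$ and
\[
r_t=\rho^{\,1-(t\bmod(p+1))/p}.
\]
At most $D/(p+1)\le D/\ell$ shuffles are refreshes, which return to $r_t=\rho$. Every other shuffle has $r_t/r_{t-1}=\rho^{-1/p}\le1/\ell$. In both cases $\Phi(\mathcal P_D)\le2/g$.

For large $\rho$, a slightly steeper taper improves the constant. Let $\lambda=\lceil\ell\ln\ell\rceil$ and $p=\lfloor\ln\rho/\ln\lambda\rfloor=(1-o(1))\ell$. Take the integers $r_t=\lambda^{p-(t\bmod(p+1))}$ for $t<D$, and $r_D=1$. Then~\eqref{eq:ach} is at most $\frac1{p+1}+\frac1\lambda=(1+o(1))/\ell$. The next theorem collects these bounds.

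\begin{theorem}\label{thm:scheme}
For every stage graph $\cH$, the tapered scheme achieves $L_d\le L_u\le2\Phi(\cH)$. For the pipeline $\mathcal P_D$ it achieves $L_d\le L_u\le4/g$. It also achieves $L_d\le L_u\le(1+o(1))/\ell$ as $\rho\to\infty$, uniformly in $D$.
\end{theorem}

\begin{remark}
If two consecutive stages have the same number of repetitions in this placement, the shuffle between them costs at least $(1-\mu)/2$ per bit. Iterating the cascaded code with a fixed number of repetitions thus gives a bounded gain, however large that number is. The unbounded gain in Theorem~\ref{thm:scheme} comes from varying it. \hfill$\square$
\end{remark}

\section{The Proposed Scheme for Arbitrary Task Graphs}\label{sec:batch}
A general task graph may have too few parallel edges to code over. We therefore consider its amortized loads over many instances. For $J\ge1$, a \emph{batch} of $G$ consists of $J$ copies of each of the $K!$ graphs $\pi(G)$ obtained by renaming the owners of the sinks with a permutation $\pi$. Each copy has its own dataset and task functions, and a user may store a fraction $\mu$ of each dataset. Loads are normalized by the total traffic of the batch. For a staged application, renaming the users changes nothing, and a batch is just a set of independent instances.

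\medskip\noindent{\bf Dataset Placement and Task Assignment.}
Given an assignment $\cS$ of $G$, use the assignment $(\pi(S_i))_i$, with the correspondingly renamed placement, on one copy of $\pi(G)$ for every $\pi$.

\medskip\noindent{\bf Uplink and Downlink Communication.}
Process the vertices of $G$ in topological order, in all $K!$ copies at once. The copies of an edge $(i,j)$ have the types $(\pi(S_i),\pi(S_j))$ and form a symmetric collection. By Lemma~\ref{lem:code}, the loads are exactly $C_u(\cS)$ and $C_d(\cS)$. Using different assignments on the $J$ groups of copies gives all rational convex combinations of such pairs.

Define the closed region
\[
\cR(G)=\operatorname{conv}\big\{(C_u(\cS),C_d(\cS)):\cS\text{ is an assignment of }G\big\}+\mathbb R_{\ge0}^2 .
\]

\begin{theorem}\label{thm:batch}
For every task graph $G$, each point of $\cR(G)$ is a limit of pairs achievable for batches of $G$.
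\end{theorem}

\section{Optimality of the Proposed Schemes}\label{sec:opt}
The following two theorems are converses to Theorems~\ref{thm:batch} and~\ref{thm:scheme}, respectively.

\begin{theorem}\label{thm:exact}
Every pair that is achievable for a task graph $G$, or for a batch of $G$, lies in $\cR(G)$. Hence $\cR(G)$ is exactly the closure of the amortized load region.
\end{theorem}

\begin{theorem}\label{thm:staged}
Let $L^*$ denote either $L_u^*$ or $L_d^*$.
\begin{enumerate}
\item[(a)] For every stage graph $\cH$,
\[
\frac{(1-\mu)^3}{16}\,\Phi(\cH)\le L^*(\cH)\le2\,\Phi(\cH).
\]
\item[(b)] For every $D\ge1$, with $g=\max\{\rho^{1/D},\ell\}$,
\[
\frac{(1-\mu)^3}{64\,g}\le L^*(\mathcal P_D)\le\frac4g .
\]
\item[(c)] If $\mu\le\mu_0$ for a constant $\mu_0<1$, $\rho\to\infty$ and $D/\ell\to\infty$, then
\[
L^*(\mathcal P_D)=(1+o(1))\,\frac{\ln\ln\rho}{\ln\rho}.
\]
\end{enumerate}
\end{theorem}

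\begin{remark}
For two consecutive shuffles with weights $\omega_1$ and $\omega_2$, we have $\Phi=\min_{1\le r\le\rho}(\omega_1r/\rho+\omega_2/r)\ge2\sqrt{\omega_1\omega_2/\rho}$. For fixed $\mu$, such an application is scalable if and only if one of its shuffles carries a fraction $O(1/K)$ of the traffic. \hfill$\square$
\end{remark}

\subsection{Lower Bound for Arbitrary Task Graphs}\label{sec:general}
We prove Theorem~\ref{thm:exact}. A scheme need not follow any assignment, so we first extract one from its execution. Fix $G$ and a sequence of schemes achieving $(L_u,L_d)$, with at most $Q=2^{o(T)}$ calls per user. Let $W$ and $X$ be the sequences of uplink and downlink messages.

\medskip\noindent{\bf Step 1: Extracting an assignment.}
Draw the values $V=(v_e)_e$ and auxiliary functions $F'=(f_i')_i$ independently and uniformly. Write $V_{\mathrm{in}(i)}$ and $V_{\mathrm{out}(i)}$ for the values entering and leaving $i$. Let $f_i$ agree with $f_i'$, except that $f_i(V_{\mathrm{in}(i)})=V_{\mathrm{out}(i)}$. Conditioned on all the choices made for the tasks before $i$ in a topological order, $f_i$ is uniform. So the $f_i$ are independent uniform functions, and $V$ is their vector of true intermediate values.

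A call to $f_i$ is a \emph{hit} if its argument is $V_{\mathrm{in}(i)}$. Let $\Gamma$ record, for each user and each task, the position of the first hit in that user's sequence of calls, or that there is none. Let $\Gamma$ also record whether all outputs are correct. If $G$ has $n$ tasks, then
\[
H(\Gamma)\le1+Kn\log_2(Q+1)=o(T).
\]
For a value $\gamma$ of $\Gamma$, let $S_i$ be the set of users that hit task $i$. For a sink, let $S_i$ consist of its owner.

Write $H_\gamma(\cdot)=H(\cdot\mid F',\Gamma=\gamma)$ and $\delta_\gamma=\Sigma-H_\gamma(V)\ge0$. Then
\begin{equation}\label{eq:def}
\E\,\delta_\Gamma=I(V;\Gamma\mid F')\le H(\Gamma)=o(T).
\end{equation}
If $E_1$ and $E_2$ are disjoint sets of edges, conditioning on all values outside $E_1$ gives
\begin{equation}\label{eq:fresh}
H_\gamma(V_{E_1}\mid V_{E_2})\ge H_\gamma(V)-\sum_{e\notin E_1}|v_e|=\sum_{e\in E_1}|v_e|-\delta_\gamma .
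\end{equation}

\noindent{\bf Step 2: Simulating a user.}
Fix a $\gamma$ that reports correct outputs. Let $Z_k$ consist of the values on the edges $(i,j)$ with $k\in S_i$. Let $Y_k$ consist of those with $k\in S_i\cup S_j$.

Given $\gamma$, $F'$, $Z_k$ and the downlink messages, we can reproduce the actions of user $k$. We answer its calls to $f_i$ from $f_i'$ until the position marked in $\gamma$. The argument of that call is $V_{\mathrm{in}(i)}$, and its answer is part of $Z_k$. From then on we know all of $f_i$. Consequently, given $\gamma$ and $F'$:
\begin{enumerate}
\item[(P1)] each message of user $k$ is a function of $Z_k$ and the earlier uplink messages;
\item[(P2)] $Y_k$ is a function of $(Z_k,X)$, and therefore also of $(Z_k,W)$.
\end{enumerate}

Suppose that no user hits some task. Following a path from this task to a sink, we find an edge $e=(i,j)$ with $S_i=\emptyset\ne S_j$. The value $v_e$ belongs to some $Y_k$ and to no $Z_k$. By (P1) and (P2), it is determined by $Z_1,\dots,Z_K$, so $\delta_\gamma\ge T$ by~\eqref{eq:fresh}. By~\eqref{eq:def} and Markov's inequality, such $\gamma$ have total probability $o(1)$.

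Hence, with probability $1-o(1)$, the outputs are correct and the sets $S_i$ form an assignment $\cS^\gamma$. Call such a $\gamma$ \emph{good}.

\medskip\noindent{\bf Step 3: Bounding the communication.}
Fix a good $\gamma$. Put $(M,\theta,c)=(W,1,c_u)$ for the uplink and $(M,\theta,c)=(X,0,c_d)$ for the downlink. For $e=(i,j)$, write $U_e=S_i\cup S_j$, $N_e=S_j\setminus S_i$ and $c_e=c(S_i,S_j)$. For $R\subseteq[K]$, let
\[
h(R)=H_\gamma(M\mid Y_{R^c}),\qquad\text{where } Y_{R^c}=(Y_k)_{k\notin R}.
\]
We prove by induction on $m=|R|$ that
\begin{equation}\label{eq:ind}
h(R)\ge\sum_{e:\,U_e\subseteq R}|v_e|\,c_e-4^m\delta_\gamma .
\end{equation}
For $m\le1$ the sum is zero. Let $m\ge2$. We first claim that
\begin{equation}\label{eq:han}
\sum_{k\in R}H_\gamma(M\mid Y_{R^c},Z_k)\le(m-\theta)\,h(R).
\end{equation}
For the downlink, this holds because conditioning reduces entropy. For the uplink, expand both sides by the chain rule over the messages in time order, and apply (P1). A message from a user outside $R$ contributes zero to both sides. A message from a user $k'\in R$ contributes zero to the term $k=k'$, and it contributes to each of the other $m-1$ terms at most what it contributes to $h(R)$. This proves~\eqref{eq:han}.

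By (P2), the inclusion of $Z_k$ in $Y_k$, and~\eqref{eq:fresh},
\begin{align*}
H_\gamma(M\mid Y_{R^c},Z_k)&=H_\gamma(Y_k\mid Y_{R^c},Z_k)+h(R\setminus\{k\})\\
&\ge\sum_{e:\,U_e\subseteq R,\ k\in N_e}|v_e|-\delta_\gamma+h(R\setminus\{k\}).
\end{align*}
Sum over $k\in R$ and apply the induction hypothesis. An edge with $U_e\subseteq R$ has its size $|v_e|$ multiplied by
\[
|N_e|+(m-|U_e|)\,c_e=(m-\theta)\,c_e,
\]
because $|N_e|=(|U_e|-\theta)c_e$. After division by $m-\theta\ge m/2$, the error term is at most $2(1+4^{m-1})\delta_\gamma\le4^m\delta_\gamma$. This proves~\eqref{eq:ind}.

The length of $M$ is at least $h([K])$. So for every good $\gamma$, the two loads are at least
\[
C_u(\cS^\gamma)-4^K\delta_\gamma/\Sigma\qquad\text{and}\qquad C_d(\cS^\gamma)-4^K\delta_\gamma/\Sigma .
\]
Average over the good $\gamma$, use~\eqref{eq:def}, and let $T\to\infty$. Since $\cR(G)$ is closed, it contains $(L_u,L_d)$.

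For a batch, apply the same argument to the disjoint union of the copies. A good $\gamma$ gives an assignment of each copy. The costs of the union are the averages of the costs of the copies, and renaming the users does not change them. This completes the proof of Theorem~\ref{thm:exact}.

\subsection{Lower Bound for Staged Applications}
The upper bounds in Theorem~\ref{thm:staged} are Theorem~\ref{thm:scheme}. By Theorem~\ref{thm:exact} and the inequality $C_u\ge C_d$, it remains to bound $C_d(\cS)$ from below for every $N$ and every assignment $\cS$.

Choose a uniformly random vertex from each stage $a$, independently, and let $\bS_a$ be its set of users. Then
\[
C_d(\cS)=\sum_{(a,b)}\omega_{ab}\,\bar c_{ab},\qquad\text{where } \bar c_{ab}=\E\,c_d(\bS_a,\bS_b).
\]
For every stage $a$ other than the output stage, the storage constraint gives
\begin{equation}\label{eq:store}
\Pr[k\in\bS_a]\le\mu\qquad\text{for all }k\in[K].
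\end{equation}

The tasks of one stage may be repeated very unevenly, so we describe the stage by a quantile. Fix $0<\epsilon\le(1-\mu)/2$, and let $q_a$ be the largest integer with $\Pr[|\bS_a|\ge q_a]\ge\epsilon$. Since $\E|\bS_a|\le\rho$,
\begin{equation}\label{eq:quant}
1\le q_a\le\rho/\epsilon,\qquad \Pr[|\bS_a|\le q_a]\ge1-\epsilon .
\end{equation}

\begin{lemma}\label{lem:quant}
Every shuffle $(a,b)$ satisfies $\displaystyle\bar c_{ab}\ge\epsilon^2\,\frac{q_b}{q_a+q_b}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:store} and~\eqref{eq:quant}, each user $k$ satisfies $\Pr[k\notin\bS_a,\ |\bS_a|\le q_a]\ge1-\mu-\epsilon\ge\epsilon$. So for a fixed set $A'$ with $|A'|\ge q_b$,
\[
\E\,c_d(\bS_a,A')\ge\sum_{k\in A'}\frac{\Pr[k\notin\bS_a,\ |\bS_a|\le q_a]}{q_a+|A'|}\ge\frac{\epsilon\,|A'|}{q_a+|A'|}\ge\frac{\epsilon\,q_b}{q_a+q_b}.
\]
The set $\bS_b$ is independent of $\bS_a$, and it has size at least $q_b$ with probability at least $\epsilon$.
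\end{proof}

Take $\epsilon=(1-\mu)/2$ and $r_a=\min\{q_a,\rho\}$. Then $r_a\in[1,\rho]$ and $\epsilon q_a\le r_a\le q_a$, so
\[
\bar c_{ab}\ge\frac{\epsilon^2}2\min\Big\{1,\frac{q_b}{q_a}\Big\}\ge\frac{\epsilon^3}2\min\Big\{1,\frac{r_b}{r_a}\Big\}.
\]
Summing with the weights $\omega_{ab}$ proves part (a).

For part (b), take any $r_0,\dots,r_D\in[1,\rho]$ and any $j$ consecutive shuffles. The product of their ratios $r_t/r_{t-1}$ is at least $1/\rho$. Either one ratio is at least $1$, or the inequality of arithmetic and geometric means applies to all $j$ terms. In both cases,
\[
\sum_t\min\{1,r_t/r_{t-1}\}\ge\min\{1,\,j\rho^{-1/j}\}.
\]
If $D\le\ell$, take $j=D$. Since $D^D\le\rho$, we obtain $\Phi(\mathcal P_D)\ge\rho^{-1/D}=1/g$. If $D>\ell$, take $j=\lceil\ell\rceil\le D$. Since $j^j\ge\rho$, each of $\lfloor D/j\rfloor\ge D/(4\ell)$ disjoint groups of shuffles has sum at least $1$. Hence $\Phi(\mathcal P_D)\ge1/(4g)$, and part (b) follows from part (a).

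\subsection{Sharp Lower Bound for Deep Pipelines}
For part (c), we show that any stretch of slightly more than $\ell$ shuffles pays for an almost complete refresh. We use two properties of $c_d$:
\begin{align}
c_d(A,A')&=1-\frac{|A|}{|A\cup A'|}\ge1-\frac{|A|}{|A'|},\label{eq:grow}\\
c_d(A,A'')&\le c_d(A,A')+c_d(A',A'').\label{eq:tri}
\end{align}
To see~\eqref{eq:tri}, order the users at random, as in min-wise hashing~\cite{Bro}. Then $c_d(A,A')$ is the probability that the first user of $A'$ comes strictly before the first user of $A$. If this event occurs for $(A,A'')$, it occurs for $(A,A')$ or for $(A',A'')$.

Fix $0<\epsilon\le(1-\mu_0)/2$. Let shuffle $t$ be the arc $(t-1,t)$, and write $\bar c_t$ for its cost.

\begin{lemma}\label{lem:window}
If $\rho$ is sufficiently large in terms of $\epsilon$, then any $j=\lceil(1+\epsilon)\ell\rceil$ consecutive shuffles satisfy $\sum_t\bar c_t\ge1-3\epsilon$.
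\end{lemma}
\begin{proof}
We may assume that the sum is less than $1$. Let $\eta=(\ln\ell)/\ell$, and call one of the $j$ shuffles \emph{cheap} if $\bar c_t\le\eta$. Fewer than $\ell/\ln\ell$ of them are not cheap. For large $\rho$, a cheap shuffle $t$ satisfies
\begin{equation}\label{eq:cheap}
q_t\le\frac{2\eta}{\epsilon^2}\,q_{t-1},\qquad \Pr\Big[|\bS_{t-1}|\le\frac{q_t}2\Big]\le\frac{2\eta}\epsilon .
\end{equation}
The first inequality follows from Lemma~\ref{lem:quant}. For the second, \eqref{eq:grow} gives a cost of at least $1/2$ whenever $|\bS_{t-1}|\le q_t/2$ and $|\bS_t|\ge q_t$. These events are independent, and the latter has probability at least $\epsilon$.

We claim that there are cheap shuffles $t<t'$ with $q_{t'}\ge2q_t/\epsilon$. Suppose not, and follow $\ln q_t$ from each cheap shuffle to the next one. If the two are adjacent, it falls by at least $(1-o(1))\ln\ell$, by~\eqref{eq:cheap}. If they are not, it rises by at most $\ln(2/\epsilon)$. The second case occurs at most $\ell/\ln\ell$ times, and the first at least $j-1-2\ell/\ln\ell$ times. The net fall is therefore at least
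\[
(1+\epsilon-o(1))\,\ell\ln\ell=(1+\epsilon-o(1))\ln\rho .
\]
This contradicts $1\le q_t\le\rho/\epsilon$ and proves the claim.

For these $t$ and $t'$, the first part of~\eqref{eq:cheap} shows that $t'>t+1$. By~\eqref{eq:quant} and the second part of~\eqref{eq:cheap}, with probability at least $1-\epsilon-2\eta/\epsilon$ we have
\[
|\bS_t|\le q_t\qquad\text{and}\qquad|\bS_{t'-1}|>q_{t'}/2\ge q_t/\epsilon .
\]
Now~\eqref{eq:tri} and~\eqref{eq:grow} give, for large $\rho$,
\[
\sum_{i=t+1}^{t'-1}\bar c_i\ge\E\,c_d(\bS_t,\bS_{t'-1})\ge(1-\epsilon)\Big(1-\epsilon-\frac{2\eta}\epsilon\Big)\ge1-3\epsilon.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:window} to $\lfloor D/j\rfloor$ disjoint groups of shuffles. For $\epsilon<1/3$ and $D/\ell\to\infty$, this yields
\[
C_d(\cS)\ge(1-o(1))\,\frac{1-3\epsilon}{(1+\epsilon)\,\ell}.
\]
Since $\epsilon$ can be arbitrarily small, the proof of Theorem~\ref{thm:staged} is complete.

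\begin{remark}
The storage constraint entered only through~\eqref{eq:store}. The lower bounds therefore also hold if each stage has its own dataset and a user stores a fraction $\mu$ of each. They also hold if the $K$ inputs are processed as separate jobs with different assignments, because the argument applies to each job by itself. \hfill$\square$
\end{remark}

\section{Applications with an Unbounded Coding Gain}\label{sec:depth}
Every pipeline has a coding gain that grows with $\rho$. This can fail if shuffles skip stages. The next theorem determines when it fails.

\begin{theorem}\label{thm:depth}
Consider a sequence of systems with $\rho\to\infty$ and $\mu\le\mu_0<1$.
\begin{enumerate}
\item[(a)] The optimal loads of a sequence of stage graphs tend to zero if and only if one can delete arcs of total weight $o(1)$ so that the remaining depth is $o(\ln\rho)$.
\item[(b)] The optimal loads tend to zero for all stage graphs of depth at most $(\ln\rho)^{1+o(1)}$.
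\item[(c)] For every $\alpha>0$, there are stage graphs of depth at most $(\ln\rho)^{1+\alpha}$ whose optimal loads stay bounded away from zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:staged}(a), it suffices to study $\Phi=\Phi(\cH)$. For real $p>0$, let $\Delta(p)$ be the least weight of a set of arcs whose deletion leaves depth at most $p$. We claim that
\begin{equation}\label{eq:depth}
\rho^{-1/p}\Delta(p)\le\Phi\le\Delta(p)+\rho^{-1/p}.
\end{equation}
For the upper bound, delete an optimal set of arcs. Let $y(a)\le p$ be the length of the longest remaining path from $a$, and put $r_a=\rho^{y(a)/p}$. Every remaining arc has $r_b/r_a\le\rho^{-1/p}$. For the lower bound, take a minimizer of~\eqref{eq:phi} and delete the arcs with $r_b/r_a\ge\rho^{-1/p}$. Their weight is at most $\rho^{1/p}\Phi$. Since all $r_a$ lie in $[1,\rho]$, no remaining path has more than $p$ arcs.

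\emph{Part (a).} If $p=o(\ln\rho)$ and $\Delta(p)\to0$, then $\Phi\to0$ by~\eqref{eq:depth}. Conversely, if $\Phi\to0$, then $p=2\ln\rho/\ln(1/\Phi)$ is $o(\ln\rho)$, and $\Delta(p)\le\sqrt\Phi$.

\emph{Part (b).} We use Valiant's argument~\cite{Val}. Label each stage with the length of the longest path that ends there. Write the labels with $s$ bits, where $\log_2\ln\rho\le s\le(1+o(1))\log_2\ln\rho$. Classify the arcs by the most significant bit in which the labels of their ends differ. Keep the
\[
s'=\big\lfloor\log_2\ln\rho-\sqrt{\log_2\ln\rho}\,\big\rfloor
\]
heaviest classes. The deleted weight is at most $1-s'/s=o(1)$. The labels, restricted to the $s'$ kept bit positions, still increase strictly along every kept arc. So the remaining depth is less than $2^{s'}=o(\ln\rho)$, and part (a) applies.

\emph{Part (c).} Let $s=\lfloor(1+\alpha)\log_2\ln\rho\rfloor$, and take the strings in $\{0,1\}^s$ as stages. Choose $i\in[s]$, $z\in\{0,1\}^{i-1}$ and $x,x'\in\{0,1\}^{s-i}$ uniformly, with $z,x,x'$ independent given $i$. The weight of an arc is the probability that it equals $(z0x,z1x')$. This graph is acyclic, its only sink is $1^s$, and its depth is $2^s-1$.

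Let $p=\ln\rho$, delete an optimal set of arcs, and define $y$ as above. Every arc $(a,b)$ with $y(a)\le y(b)$ has been deleted. Let $\beta$ be a uniformly random stage, and put
\[
H_{i,z}=H\big(\beta_i\,\big|\,y(\beta),\ \beta_1\cdots\beta_{i-1}=z\big).
\]
Since $y$ takes at most $p+1$ values, the chain rule gives
\[
\E_{i,z}H_{i,z}=\frac{H(\beta\mid y(\beta))}s\ge\sigma,\qquad\text{where }\sigma=1-\frac{\log_2(p+1)}s\to\frac\alpha{1+\alpha}.
\]
Fix $(i,z)$. Let $P$ and $P'$ be the distributions of $y(z0x)$ and $y(z1x')$, and let $\tau=\sum_t\min\{P(t),P'(t)\}$. The best guess of $\beta_i$ from $y(\beta)$ errs with probability $\tau/2$. Fano's inequality and the bound $h_2(t)\le2\sqrt t$ on the binary entropy function give $H_{i,z}\le\sqrt{2\tau}$.

The distributions $P$ and $P'$ have a common component of mass $\tau$. Two independent samples from that component are in weakly increasing order with probability at least $1/2$. Hence
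\[
\Pr[y(z0x)\le y(z1x')]\ge\tau^2/2\ge H_{i,z}^4/8 .
\]
By convexity, $\Delta(p)\ge\sigma^4/8$ for large $\rho$. Then~\eqref{eq:depth} gives $\Phi\ge\sigma^4/(8\mathrm e)$.
\end{proof}

\section{A Lower Bound without the Black-Box Assumption}\label{sec:white}
One might hope to recover scalability by looking inside the tasks, for instance by decomposing the application in a different way. We show that this is impossible in general.

In this section, a \emph{protocol} is restricted only by the network and the placement. Each user stores at most $\mu N$ files, and its messages and outputs are arbitrary functions of these files and of the downlink messages received so far. All users know the task functions in full and have unlimited computing power.

Let $N$ be any multiple of $K$, and consider the following instance of $\mathcal P_2$. File $n$ consists of $N$ strings $x_{1,n},\dots,x_{N,n}$ of $T$ bits each. The first shuffle sends $x_{i,n}$ to task $i$ of the middle stage. That task applies a fixed function $f_i:\{0,1\}^{NT}\to\{0,1\}^{NT}$ to $x_i=(x_{i,1},\dots,x_{i,N})$ and splits the result into $K$ equal parts, one per user. Each user thus needs $B=N^2T/K$ bits, and each shuffle carries $KB$ bits.

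\begin{theorem}\label{thm:white}
Let $\mu\le1/2$, and let $m$ be a positive integer with $m^22^{m+1}\le\rho$. For all $N$ and $T$ as above, there are functions $f_1,\dots,f_N$ such that every protocol that is correct on at least half of the datasets, under any placement, sends at least
\[
\Big(\frac m{4\mu}-\frac{\log_2(6m+6)}T\Big)B
\]
bits on each of the uplink and the downlink.
\end{theorem}

\begin{remark}
We may take $m=(1-o(1))\log_2\rho$. The bound is then $\Omega(\mu^{-1}\log\rho)B$, however finely the work is divided into tasks. With one shuffle and sufficiently many files, $(\frac1\mu-1)B$ bits always suffice~\cite{LYMA}. \hfill$\square$
\end{remark}

The proof uses the following standard inequality. For a $\pm1$-valued function $\chi(u_0,u_1,\dots,u_m)$ on a product of finite sets, define $\|\chi\|\ge0$ by
\[
\|\chi\|^{2^m}=\E\prod_{\xi\in\{0,1\}^m}\chi(u_0,u_1^{\xi_1},\dots,u_m^{\xi_m}),
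\]
where $u_0$ and all $u_j^0,u_j^1$ are independent and uniform. If $\psi_1,\dots,\psi_m$ are $\pm1$-valued and $\psi_j$ does not depend on $u_j$, then
\begin{equation}\label{eq:bns}
\big|\E\,\chi\psi_1\cdots\psi_m\big|\le\|\chi\| .
\end{equation}
For fixed $u_0$, this is the iterated Cauchy--Schwarz bound of~\cite{BNS} (see also~\cite{Raz}). Jensen's inequality then allows us to average over $u_0$.

\begin{proof}[Proof of Theorem~\ref{thm:white}]
Let $b=\lfloor1/(2\mu)\rfloor\ge1/(4\mu)$. Since $bm\le K$, we can fix $m$ disjoint groups of $b$ users each. Let $s=\lfloor N/(2m)\rfloor\ge N/(4m)$. Under any placement, each group misses at least $N/2$ files. We can therefore choose, one after another, disjoint sets $I_1,\dots,I_m\subseteq[N]$ of size $s$ such that no user of group $j$ stores a file in $I_j$. Write $\|\cdot\|_I$ for the quantity above when $u_j$ consists of the variables in the files of $I_j$, and $u_0$ consists of all other variables.

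Let $\tilde f_i$ be the part of $f_i$ intended for the $bm$ chosen users. It has $\kappa=bmNT/K$ output bits. Since $b\le1/(2\mu)$ and $m^22^{m+1}\le\rho$,
\begin{equation}\label{eq:kappa}
\kappa\le\frac{mNT}{2\rho}\le\frac{NT}{4m2^m}\le\frac{sT}{2^m}.
\end{equation}
For $\alpha\in\{0,1\}^\kappa$, put $\chi_{i,\alpha}(x_i)=(-1)^{\langle\alpha,\tilde f_i(x_i)\rangle}$. With $\alpha$ uniform, define
\[
\Pi(f,I)=\prod_{i=1}^N\E_\alpha\|\chi_{i,\alpha}\|_I .
\]

\emph{Choice of the functions.} Draw the $f_i$ independently and uniformly. If $\alpha\ne0$, the values of $\chi_{i,\alpha}$ are independent uniform signs. The product that defines $\|\chi_{i,\alpha}\|_I^{2^m}$ then has mean zero over $f_i$, unless $u_j^0=u_j^1$ for some $j$. That event has probability at most $m2^{-sT}$. By Jensen's inequality and~\eqref{eq:kappa},
\[
\E_f\|\chi_{i,\alpha}\|_I\le(m2^{-sT})^{1/2^m}\le2\cdot2^{-\kappa}.
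\]
The value $\alpha=0$ has probability $2^{-\kappa}$, so $\E_f\Pi(f,I)\le3^N2^{-N\kappa}$. There are at most $(m+1)^N$ choices of $I=(I_1,\dots,I_m)$. Summing over them, we can fix $f$ such that
\begin{equation}\label{eq:Pi}
\Pi(f,I)\le(3m+3)^N2^{-N\kappa}\qquad\text{for every }I.
\end{equation}

\emph{Bound for a protocol.} Suppose that one of the two links carries $\Lambda$ bits. Since the downlink is a function of the uplink, the downlink sequence takes at most $2^\Lambda$ values. So there is one downlink sequence that occurs, together with correct outputs, on a fraction at least $2^{-\Lambda-1}$ of the datasets $x$.

Feed this fixed sequence to the users on every dataset. Each user's output is now a function of its own files only. Let $\hat f_i(x)$ be the chosen users' resulting estimate of $\tilde f_i(x_i)$. With $\alpha_1,\dots,\alpha_N$ independent and uniform,
\begin{align*}
2^{-\Lambda-1}&\le\Pr_x\big[\hat f_i(x)=\tilde f_i(x_i)\text{ for all }i\big]\\
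&=\E_{\alpha_1,\dots,\alpha_N}\,\E_x\Big[(-1)^{\sum_i\langle\alpha_i,\hat f_i(x)\rangle}\prod_i\chi_{i,\alpha_i}(x_i)\Big].
\end{align*}
The first factor in the last bracket is a product of $m$ signs, one per group, and the sign of group $j$ does not depend on the files in $I_j$. By~\eqref{eq:bns}, the inner expectation is at most $\|\prod_i\chi_{i,\alpha_i}\|_I$. This equals $\prod_i\|\chi_{i,\alpha_i}\|_I$, because the $x_i$ are disjoint sets of variables. Hence $2^{-\Lambda-1}\le\Pi(f,I)$, and~\eqref{eq:Pi} gives
\[
\Lambda\ge N\kappa-N\log_2(6m+6).
\]
The theorem follows from $N\kappa=bmB\ge mB/(4\mu)$ and $N\le B/T$.
\end{proof}

\section{Conclusions and Future Directions}
We have characterized the communication needed for multi-stage wireless distributed computing. The redundancy $\rho=\mu K$ provided by the users' storage must be shared among consecutive shuffles. It gives a gain of order $\rho^{1/D}$ for shallow pipelines and a gain asymptotic to $\ln\rho/\ln\ln\rho$ for deep ones. For general staged applications, an unbounded gain is equivalent to a depth-reduction property of the stage graph. Several questions remain open.

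\begin{itemize}
\item \emph{Exact Constants.} The region $\cR(G)$ is exact for batches, and the leading constant for deep pipelines is exact for a single instance. For a single instance of a shallow pipeline, our bounds differ by a constant factor.

\item \emph{Number of Files.} The lower bounds in Theorem~\ref{thm:staged} hold for every $N$, but the tapered scheme takes $N$ to be a multiple of $K!$. We have not tried to minimize the number of files needed for the multi-stage gains.

\item \emph{Unrestricted Protocols.} For two shuffles and fixed $\mu\le1/2$, black-box schemes need $\Theta(\sqrt K)B$ bits, while Theorem~\ref{thm:white} proves only $\Omega(\log K)B$ for unrestricted protocols. The loss comes from the exponent $2^m$ behind~\eqref{eq:bns}, which also limits the known bounds in multiparty communication complexity. All our lower bounds assume, as in~\cite{LYMA}, that files are stored uncoded.

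\item \emph{Structured Tasks.} Linear or low-degree tasks can be evaluated on coded data, so the black-box bounds need not apply to them. It would be useful to know which classes of tasks admit scalable multi-stage computation.
\end{itemize}

\end{document}
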